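\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\colim}{colim}

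\title[Holomorphic similarity of polynomial matrices]{Holomorphic similarity of polynomial matrices in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 32E10, 32Q56, 15A21, 14F35, 55P60.}
\thanks{Keywords: holomorphic matrices, similarity, Oka principle, constructible sets, decidability}

\begin{document}

\begin{abstract}
R. Guralnick and J. Leiterer showed that, on a Stein space of dimension one, the global holomorphic similarity of two holomorphic matrices is a local matter. From dimension two on, this is no longer so. For polynomial matrices on an affine algebraic set of any dimension, we prove that global holomorphic similarity is nevertheless an algebraic condition. In each degree it is equivalent to a finite Boolean combination of polynomial equations in the coefficients, and these equations can be computed. It is decidable, and it is preserved by all field automorphisms of $\C$. The same is proved for equivalence under any linear algebraic group, for the analytic isomorphism of algebraic coherent sheaves, and for the number of holomorphic generators of such a sheaf.
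\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex space, and let $A,B:X\to\Mat(n\times n,\C)$ be holomorphic. We say that $A$ and $B$ are {\bf holomorphically similar on $X$} if $B=H^{-1}AH$ for some holomorphic $H:X\to\GL(n,\C)$. They are {\bf locally holomorphically similar} if this is true on a neighborhood of every point. The following theorem is due to R. Guralnick \cite{Gu} for Riemann surfaces and to J. Leiterer \cite{Le1} in general.

\begin{thm}\label{GL}
On a Stein space of dimension one, locally holomorphically similar matrices are holomorphically similar.
\end{thm}

In \cite{Le1} an extension to convex domains in $\C^2$ is announced. This extension does not hold (Remark \ref{exC2}), so a global condition is needed from dimension two on. Leiterer \cite{Le2} proved that on any Stein space it suffices to find a $\mathcal C^\infty$ map $H$ with $B=H^{-1}AH$. This leaves the question of how one can tell from $A$ and $B$ whether $H$ exists.

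For constant matrices the answer is classical: one compares the invariant factors, which are obtained from the entries by rational operations. We show that an answer of the same kind exists for polynomial matrices in any number of variables.

Let $K\subset\C$ be a number field, for instance $\Q$. A subset of $\C^N$ is {\bf $K$-constructible} if it is defined by a finite Boolean combination of polynomial equations with coefficients in $K$.

\begin{thm}\label{main}
Let $X\subseteq\C^d$ be an algebraic set defined over $K$, for instance $X=\C^d$. Let $\mathcal P$ be the space of $n\times n$ matrices of complex polynomials of degree at most $k$ on $\C^d$. Then
\[
\big\{(A,B)\in\mathcal P\times\mathcal P\;\big\vert\;A\text{ and }B\text{ are holomorphically similar on }X\big\}
\]
is $K$-constructible, and equations describing it can be computed from $X$, $n$ and $k$.
\end{thm}

\begin{cor}\label{inv}
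One can compute a map $\Phi:\mathcal P\to\C^N$ such that $A$ and $B$ are holomorphically similar on $X$ if and only if $\Phi(A)=\Phi(B)$. On each member of a finite $K$-constructible partition of $\mathcal P$, this map is given by rational functions over $K$.
\end{cor}

Note that $H$ is in general transcendental, and no bound on its growth is assumed. If $H$ and $H^{-1}$ are required to be polynomial, Theorem \ref{main} becomes false already for $X=\C$ and $n=2$ (Remark \ref{expol}).

We prove Theorem \ref{main} in a more general form. By a {\bf problem} on an algebraic set $X\subseteq\C^d$ we mean a question of one of the following two types.
\begin{itemize}
\item[(I)] Given a linear algebraic group $G$, a rational representation of $G$ on a finite-dimensional space $V$, and polynomial maps $f,g:X\to V$, is there a holomorphic $h:X\to G$ with $g=hf$?
\item[(II)] Given a polynomial $a\times b$ matrix $M$ and $m\ge1$, is the sheaf $\coker(M:\cO_X^b\to\cO_X^a)$ generated by $m$ global holomorphic sections?
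\end{itemize}
The problem is {\bf solvable} if the answer is yes. If $\gamma$ is a field automorphism of $\C$, then the {\bf conjugate problem} is obtained by applying $\gamma$ to all coefficients, including those in the equations of $X$.

\begin{thm}\label{general}
For problems of type {\em(I)} and of type {\em(II)} the following holds.

{\em(i)} If a problem is solvable, then so are all its conjugates.

{\em(ii)} There is an algorithm which decides whether a problem with algebraic coefficients is solvable.

{\em(iii)} Fix $X$ over $K$, a degree $k$, and either $G,V$ over $K$ or the numbers $a,b,m$. Let $T$ be the space of all $(f,g)$, respectively of all $M$, of degree at most $k$. Then the solvable problems form a $K$-constructible subset of $T$, which can be computed.
\end{thm}

Type (I) includes the simultaneous similarity, the equivalence and the congruence of matrices. Statement (i) is not formal. Automorphisms of $\C$ do not act on holomorphic functions, and (i) fails for general systems of polynomial equations in holomorphic unknowns (Remark \ref{exgal}).

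\begin{cor}\label{sheaves}
The following properties are preserved by all field automorphisms of $\C$, and they are decidable if the coefficients are algebraic.

{\em(a)} Two given algebraic coherent sheaves on $X$ are analytically isomorphic.

{\em(b)} The ideal sheaf of a given algebraic set in $\C^d$ is generated by $m$ entire functions. In particular, this applies to being a holomorphic complete intersection.
\end{cor}

The proof of Theorem \ref{general} runs as follows. As in \cite{Le1,Le2}, an Oka principle reduces the problem to finding a continuous section of a certain set $P\to X$ (Section \ref{oka}). This is not a fiber bundle, since the homotopy type of its fibers jumps. We therefore replace it by a constructible sheaf of spaces (Section \ref{sheaf}). The main step is to show that, if this sheaf has no section, then one of its finite approximations has none (Sections \ref{hasse} and \ref{finite}). Finite approximations are visible in the \'etale topology, which gives (i), and they can be enumerated, which gives (ii). Finally, (iii) follows from (i), (ii) and Hardt's triviality theorem.

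The model for the main step is Sullivan's Hasse principle for maps into a fixed nilpotent space \cite{Su}, which Deligne and Sullivan \cite{DS} combined with \'etale homotopy to study flat bundles. The comparison in Section \ref{alg} is a special case of the stratified Riemann existence theorem of Barwick, Glasman and Haine \cite{BGH}. Algorithms for extension and lifting problems are due to Brown \cite{Br}, to \v Cadek, Kr\v c\'al and Vok\v r\'inek \cite{CKV} for fibrations in the stable range, and to Manin \cite{Ma} for a fixed rational H-space as target. Manin also shows that lifting through a fibration whose fiber is an H-space is undecidable in general. So our fibers cannot be treated one at a time, and we use a group action which is defined over all of $X$. For arithmetic groups, the analogue of Theorem \ref{general} (ii) is due to Grunewald and Segal \cite{GS}. Our algorithm contains unbounded searches, and we obtain no estimate for its running time.

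\section{Notations and sheaves of spaces}\label{notation}

An algebraic set is considered both as a reduced affine scheme and as a Stein space.

{\bf Algorithms.} Generators of the ideal of an algebraic set, and their syzygies, can be computed \cite{Sei}. By Tarski's theorem, quantifiers can be eliminated effectively over $\C$ and over $\R$.

A {\bf triangulation} of a semialgebraic set is a semialgebraic homeomorphism onto a union of open simplices of a finite simplicial complex. Triangulations exist. By Hardt's theorem, a continuous semialgebraic map is semialgebraically trivial over each member of some finite semialgebraic partition of the target. In both statements one can require compatibility with finitely many semialgebraic subsets \cite[9.2.1, 9.3.2]{BCR}. For data defined over the real algebraic numbers, these objects can be found by running through all formulas and testing each with Tarski's procedure.

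{\bf Sheaves.} By a {\bf space} we mean a simplicial set, considered up to weak equivalence. A topological space is identified with its singular complex. Limits and colimits of spaces are homotopy limits and colimits, and sheaves of spaces are understood as in \cite{HTT}. A sheaf $\cF$ on $B$ {\bf has a section} if $\Gamma(B,\cF)\ne\emptyset$. For subsets of Euclidean spaces we use the following facts.
\begin{itemize}
\item[(S1)] A map of sheaves which is an equivalence on all stalks is an equivalence \cite[\S7.2.1 and 7.2.3.6]{HTT}.
\item[(S2)] The direct image under a proper map of locally compact spaces commutes with base change \cite[7.3.1.18]{HTT}.
\item[(S3)] Let $B$ be locally compact and triangulated. Let $Q$ be the set of its open simplices, ordered by the face relation, and put $U_\sigma=\bigcup_{\tau\ge\sigma}\tau$. Call a sheaf {\bf $Q$-constructible} if it is constant on each open simplex. Then $\cF\mapsto\big(\cF(U_\sigma)\big)_{\sigma\in Q}$ is an equivalence from these sheaves to functors from $Q$ to spaces. Its inverse is the pullback along $B\to Q$, where the open sets of $Q$ are the upper sets. Moreover, $\cF(U_\sigma)\simeq\cF_x$ for $x\in\sigma$, and $\Gamma(B,\cF)\simeq\lim_Q\cF(U_\sigma)$ \cite[A.6.10, A.9.3]{HA}.
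\end{itemize}

{\bf Diagrams.} A {\bf diagram} $Y=(Y_\sigma)$ is a functor from a finite poset $Q$ to spaces. Let $|Q|$ be the simplicial complex of chains in $Q$. For a subcomplex $L\subseteq|Q|$, let $\Sec(L,Y)$ be the simplicial set of all families of maps $\Delta^k\to Y_{\sigma_k}$, indexed by the chains $\sigma_0<\dots<\sigma_k$ in $L$, which are compatible with faces.

Suppose all $Y_\sigma$ are Kan complexes. Then $\Sec(|Q|,Y)$ is a model of $\lim Y$ \cite[Ch. XI]{BK}. If $L'$ arises from $L$ by adding one chain $\sigma_0<\dots<\sigma_k=\sigma$, then
\begin{equation}\label{cell}
\Sec(L',Y)=\Sec(L,Y)\times_{\Map(\partial\Delta^k,Y_\sigma)}\Map(\Delta^k,Y_\sigma),
\end{equation}
and this is a homotopy pullback. By induction on $L$ one obtains:
\begin{itemize}
\item[(S4)] If the homotopy fibers of all $Y_\sigma\to Y'_\sigma$ are $(\dim|Q|)$-connected and $\lim Y'\ne\emptyset$, then $\lim Y\ne\emptyset$.
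\end{itemize}

\section{A topological condition for solvability}\label{oka}

\begin{defn}
To a problem of type (I), respectively (II), we associate the $X$-scheme
\begin{align*}
Z&=\big\{(x,h)\in X\times G\;\big\vert\;hf(x)=g(x)\big\},\\
Z&=\big\{(x,U)\in X\times\Mat(a\times m,\C)\;\big\vert\;\operatorname{rank}\big(U,M(x)\big)=a\big\}.
\end{align*}
The problem is solvable if and only if $Z\to X$ has a holomorphic section. For type (II) this follows from Cartan's Theorem B and Nakayama's lemma.

Let $P=P(Z)\subseteq Z(\C)$ be the set of values of {\em local} holomorphic sections of $Z$. Let $\pi:P\to X$ be the projection and $P_x=\pi^{-1}(x)$. Further, let $\cW$ be the category of all affine schemes $W$, smooth over $X$, together with an $X$-morphism $W\to Z$.
\end{defn}

For type (II), $Z$ is open in $X\times\Mat(a\times m,\C)$ and $P=Z(\C)$.

For type (I), let $\mathfrak g$ be the Lie algebra of $G$. Let $\cH$ be the sheaf of holomorphic $G$-valued maps $h$ with $hf=f$, and let $\mathfrak h$ be the coherent sheaf of holomorphic $\mathfrak g$-valued maps $\xi$ with $\xi f=0$. We write $\cH(x)\subseteq G$ and $\mathfrak h(x)\subseteq\mathfrak g$ for the sets of values at $x$ of their germs. If $h$ is a local section of $Z$, then $P_x=h(x)\cH(x)$ wherever $h$ is defined.

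Choose an open neighborhood $\Omega$ of $1\in G$ on which $\log:\Omega\to\mathfrak g$ is defined, and so small that $\log h$ acts on $V$ by $-\sum_{j\ge1}(I-h)^j/j$. If $h\in\Omega$ fixes a vector, then $\log h$ annihilates it. Therefore
\begin{equation}\label{log}
\exp\mathfrak h\subseteq\cH,\qquad\text{and}\qquad\log h\in\mathfrak h\ \text{ for each }h\in\cH\text{ with values in }\Omega.
\end{equation}

For similarity, the next proposition is proved in \cite{Le2}.

\begin{prop}\label{okaprop}
A problem is solvable if and only if $\pi:P\to X$ has a continuous section.
\end{prop}

\begin{proof}
Only ``if'' needs a proof. Let $s$ be a continuous section.

Type (I). By \eqref{log}, $\cH$ is a coherent subsheaf of $\cO^G$ in the sense of Forster and Ramspott \cite[\S2]{FR}. Let $\widehat\cH$ be the sheaf of continuous maps $c$ with $c(x)\in\cH(x)$ for all $x$. Their Oka principle \cite[Satz 1 and \S2.3, example b)]{FR} says that, on a Stein space, an $\cH$-cocycle which splits in $\widehat\cH$ splits in $\cH$.

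Choose holomorphic sections $h_i$ of $Z$ over the members of an open covering. Then $c_i=h_i^{-1}s$ belongs to $\widehat\cH$, and $h_i^{-1}h_j=c_ic_j^{-1}$. Hence $h_i^{-1}h_j=e_ie_j^{-1}$ with $e_i\in\cH$, and the maps $h_ie_i$ glue to a holomorphic section of $Z$.

Type (II). For $\alpha\in\Mat(m\times m,\C)$ and $\beta\in\Mat(b\times m,\C)$, the point $\big(x,Ue^\alpha+M(x)\beta\big)$ lies in $Z$ if $(x,U)$ does. The derivative $(\alpha,\beta)\mapsto U\alpha+M(x)\beta$ is surjective. So the submersion $Z\to X$ has a fiber-dominating spray. By Gromov's Oka principle \cite{Gr}, \cite[Theorem 6.2.2]{Fc}, every continuous section of such a submersion onto a Stein space is homotopic to a holomorphic one.
\end{proof}

In the situation of Theorem \ref{general} (iii), we write $Z_\tau$ for the scheme belonging to $\tau\in T$.

\begin{lem}\label{artin}
$P$ is constructible, and it is the union of the images of the sets $W(\C)$, $W\in\cW$. If the problem is defined over $K$, then $P$ is $K$-constructible and can be computed. The same holds for $\{(\tau,z)\mid\tau\in T,\ z\in P(Z_\tau)\}$.
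\end{lem}

\begin{proof}
A smooth map has a local holomorphic section through every point. Hence each $W(\C)$ is mapped into $P$. For type (II) the rest is clear.

For type (I), embed $G$ as a closed subset of an affine space. A germ of a section of $Z$ at $x$ is given by a solution of finitely many polynomial equations modulo the ideal of $X$. Take the coefficients of the generators of this ideal as additional unknowns. We get a system $E(z,y)=0$, to be solved by convergent power series $y$ in $z-x$.

By Artin's theorem \cite[Theorem 6.1]{Ar}, there is a number $\beta$, depending only on the degrees and on the numbers of equations and variables, with the following property. For each solution modulo $(z-x)^\beta$ there is an exact solution in algebraic power series with the same value at $x$. This $\beta$ can be computed \cite{La,BDLD}.

So $(x,h)\in P$ if and only if there is a solution modulo $(z-x)^\beta$ with the value $h$. This is a first-order condition on $x$, $h$ and the coefficients, and elimination of quantifiers gives the claims about constructibility. Finally, an algebraic solution is defined on an \'etale neighborhood of $x$, and this gives the required $W$.
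\end{proof}

For type (I) it follows that $\cH(x)$ is a constructible, hence algebraic, subgroup of $G$. So $P_x$ is empty or a coset of a linear algebraic group. For type (II), $P_x$ is empty or homotopy equivalent to the Stiefel manifold of linear surjections $\C^m\to\coker M(x)$.

If $T'\subseteq T$ is an affine locally closed subvariety, then the problems $Z_\tau$, $\tau\in T'$, form a single problem $Z_{T'}$ on $T'\times X$.

\begin{lem}\label{family}
One can compute a finite partition of $T$ into affine $K$-subvarieties $T'$ such that, for all $\tau\in T'$, the part of $P(Z_{T'})$ over $\{\tau\}\times X$ is $P(Z_\tau)$.
\end{lem}

\begin{proof}
By Lemma \ref{artin}, the set of $\tau\in T'$ for which the equality fails is $K$-constructible and computable. So a given partition can be tested, and we only have to prove existence. By Noetherian induction, it suffices to prove the equality when $T'$ is irreducible over $K$ and $\tau$ is generic, that is, when $\tau$ embeds $K[T']$ into $\C$.

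The inclusion ``$\subseteq$'' is clear. Let $z\in P(Z_\tau)$. It lies in the image of some $W\to Z_\tau$ with $W$ smooth over $X$. There is a finitely generated $K[T']$-algebra $R\subset\C$ such that $W\to Z_\tau$ has a model $W_R\to Z_{T'}$ with $W_R$ smooth over $\operatorname{Spec}R\times_KX$. After inverting one element, $R$ is smooth over $K[T']$, because the characteristic is zero. Then $W_R$ is smooth over $T'\times X$, and it has a complex point over $(\tau,z)$. Hence $(\tau,z)\in P(Z_{T'})$.
\end{proof}

\begin{rem}\label{exC2}
Already on $\C^2$, the map $\pi$ can be surjective without having a continuous section. Let
\[
A=\begin{pmatrix}0&1-xy\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&x\\-y&-1\end{pmatrix}.
\]
Since $B$ is nowhere scalar, near each point it has a cyclic vector $v$. In the basis $v,Bv$ it becomes $A$. So $A$ and $B$ are locally holomorphically similar.

Now put $y=\overline x$, and consider the bundles of $\lambda$-eigenlines over the sphere $\{(x,\lambda)\in\C\times\R\mid|x|^2+\lambda^2=1\}$. For $A$, the bundle is trivialized by $(\lambda,1)$. For $B$, it is trivialized by $(x,\lambda-1)$ where $\lambda\le0$ and by $(1+\lambda,-\overline x)$ where $\lambda\ge0$. The transition function on the equator is $\overline x$, so this bundle is nontrivial. Hence $A$ and $B$ are not even continuously similar on the ball of radius $2$ about $0$.
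\end{rem}

\section{The sheaf of continuous sections}\label{sheaf}

Let $B$ be a subset of a Euclidean space, and let $b:B\to X$ be continuous. For open $U\subseteq B$, let $\cS_B(U)$ be the Kan complex whose $q$-simplices are the continuous maps $s:U\times\Delta^q\to P$ with $\pi s(y,t)=b(y)$. We write $\cS=\cS_X$. By Proposition \ref{okaprop}, {\em the problem is solvable if and only if $\cS(X)\ne\emptyset$.}

\begin{lem}\label{stalk}
$\cS_B$ is a sheaf of spaces. For $y\in B$, evaluation at $y$ is an equivalence from the stalk $(\cS_B)_y$ to $P_{b(y)}$. Consequently, $b^*\cS\simeq\cS_B$.
\end{lem}

\begin{proof}
Let an open covering of $U$ be given. The limit of $\cS_B$ over its finite intersections is the space of maps over $X$ from the realization of its \v Cech nerve to $P$. A partition of unity shows that this realization is fiberwise homotopy equivalent to $U$ \cite[Proposition 4.1]{Se}. Hence $\cS_B$ is a sheaf.

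Next we show that evaluation is a trivial Kan fibration. Put $x=b(y)$. Let a continuous map $s:(U\times\partial\Delta^q)\cup(\{y\}\times\Delta^q)\to P$ over $X$ be given, where $U$ is a neighborhood of $y$. We have to extend it to $U\times\Delta^q$, after shrinking $U$. For type (II) this follows from Tietze's theorem, since $P$ is open.

For type (I), we multiply by the inverse of a local section of $Z$ and assume that the fibers of $P$ are the groups $\cH(\cdot)$. Contract $\Delta^q$ to a point in small steps and use \eqref{log}. This gives
\[
s(y,t)=h_0\exp\eta_1(t)\cdots\exp\eta_l(t)
\]
with $h_0\in\cH(x)$ and continuous maps $\eta_i:\Delta^q\to\mathfrak h(x)$. Extend $h_0$ to a germ of $\cH$, and extend a basis of $\mathfrak h(x)$ to germs of $\mathfrak h$. The formula then extends $s(y,\cdot)$ to $U\times\Delta^q$.

After dividing by this extension we have $s(y,\cdot)=1$. For small $U$, $s$ then has values in $\Omega$. By \eqref{log}, $\log s(y',\cdot)$ maps $\partial\Delta^q$ into the linear space $\mathfrak h(b(y'))$. Extend it radially, with the value $0$ at the barycenter, and apply $\exp$.

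The last statement follows from (S1).
\end{proof}

\begin{rem}\label{constr}
We note three consequences.

(a) If $P$ is locally trivial over $B\subseteq X$, then $\cS$ is locally constant on $B$. Indeed, a trivialization gives a map from a constant sheaf to $\cS_B$ which is an equivalence on stalks. In particular, $\cS$ is $Q$-constructible for some triangulation $Q$ of $X$.

(b) Let $F$ be a functor on simplicial sets which preserves weak equivalences and filtered colimits. Let $F\cS$ be the sheafification of $U\mapsto F(\cS(U))$. Its stalks are $F(P_x)$, and the argument in (a) applies to it. If $P$ is trivial over the simplices of $Q$, then by (S3) the diagram of $F\cS$ is obtained by applying $F$ to the diagram of $\cS$.

(c) The sheaf $\pi^*\cS\simeq\cS_P$ has a section over $P$, given by the identity of $P$.
\end{rem}

\section{A Hasse principle for diagrams}\label{hasse}

We call a space {\bf tame} if it is connected and simple and its homotopy groups are finitely generated. Connected Lie groups and complex Stiefel manifolds are tame. A space is {\bf $\pi$-finite} if it has finitely many components and its homotopy groups are finite and vanish in large degrees. A diagram is called tame, or $\pi$-finite, if all its values are.

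For a prime $p$ and a simplicial set $Y$, let $R_pY\subseteq\F_p[Y]$ consist of the linear combinations of simplices with coefficient sum $1$. The iterates $R_p^{k+1}Y$, $k\ge0$, form the cosimplicial resolution of Bousfield and Kan \cite[Ch. I]{BK}. Put
\[
R_{p,n}Y=\operatorname{Tot}_n\big(R_p^{\bullet+1}Y\big).
\]
This is a finite limit of the spaces $R_p^{k+1}Y$, $k\le n$, indexed by the nonempty subsets of $\{0,\dots,n\}$. If $Y$ is a set and $n\ge1$, then $R_{p,n}Y=Y$. Hence, in general, $R_{p,n}Y$ maps to $\pi_0Y$.

For $n\ge2$, let $F_nY$ be the fiber product over $\pi_0Y$ of the spaces $R_{p,n}Y$, $p\le n$. These {\bf finite approximations} form a tower under $Y$. Put $\widehat Y=\lim F_nY$. The following properties are known.
\begin{itemize}
\item[(B1)] $F_nY$ is a Kan complex, and $F_n$ preserves weak equivalences and filtered colimits. If $Y$ is finite in each degree, then so is $F_nY$, and it can be computed degree by degree.
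\item[(B2)] If $Y$ is a finite disjoint union of tame spaces $Y_c$, then $\pi_0F_nY$ and all homotopy groups of $F_nY$ are finite, and $\widehat Y\simeq\coprod\widehat Y_c$. If $Y$ is tame, then $\widehat Y$ is connected and $\pi_i\widehat Y=\varprojlim\pi_iF_nY=\pi_iY\otimes\widehat\Z$.
\item[(B3)] If $Y$ is tame and $\Psi$ is $\pi$-finite, then $\colim_n\Map(F_nY,\Psi)\simeq\Map(Y,\Psi)$.
\end{itemize}
For (B1) and (B2) see \cite[I.4--I.7 and VI.5]{BK}. (B3) says that the tower represents the profinite completion of $Y$. It holds because both have the homotopy groups $\pi_iY\otimes\widehat\Z$ \cite[\S3]{Su}, and Whitehead's theorem is valid for profinite spaces \cite[\S E.3]{SAG}. Mapping spaces of diagrams are finite limits of mapping spaces, so (B3) holds also for diagrams.

For a tame diagram $Y$ and a subcomplex $L\subseteq|Q|$ we put
\[
E(L,Y)=\pi_0\Sec(L,Y),\qquad\widehat E(L,Y)=\varprojlim E(L,F_nY).
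\]
We omit $L$ if $L=|Q|$. By \eqref{cell} and (B2), $\Sec(L,F_nY)$ has finitely many components and finite homotopy groups. So $\widehat E(L,Y)$ is a profinite set, and it is equal to $E(L,\widehat Y)$. By (B2), the functor $Y\mapsto\widehat Y$ preserves finite products of tame spaces. Therefore $\widehat E(L,\cdot)$ preserves finite products, as a functor to profinite sets.

\begin{defn}
A tame diagram $\Lambda$ is a {\bf torsor} if there is a tame diagram $\cG$ with the following properties. In the homotopy category of diagrams, $\cG$ is a group object acting on $\Lambda$, and the map $\Lambda\times\cG\to\Lambda\times\Lambda$, $(s,g)\mapsto(s,sg)$, is an equivalence.
\end{defn}

Then $E(L,\cG)$ is a group and $\widehat E(L,\cG)$ is a profinite group. They act simply transitively on $E(L,\Lambda)$ and $\widehat E(L,\Lambda)$, respectively, whenever these sets are nonempty.

\begin{lem}\label{torsor}
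If $\Lambda$ is a torsor, then the image of $E(\Lambda)$ is dense in $\widehat E(\Lambda)$. In particular, $\widehat E(\Lambda)\ne\emptyset$ implies $E(\Lambda)\ne\emptyset$.
\end{lem}

\begin{proof}
We use induction on $L$, starting with $L=\emptyset$. Let $L'$, $k$ and $\sigma$ be as in \eqref{cell}. Put $N=\pi_{k-1}\cG_\sigma$, with $N=0$ if $k\le1$, and $\widehat N=N\otimes\widehat\Z$. An orbit map identifies $N$ with $\pi_{k-1}\Lambda_\sigma$. Since the spaces are simple, restriction to $\partial\Delta^k$ defines maps
\[
\omega:E(L,Y)\to N,\qquad\widehat\omega:\widehat E(L,Y)\to\widehat N\qquad\text{for }Y=\cG,\Lambda.
\]
They are compatible, and $\widehat\omega$ is continuous. By \eqref{cell}, a class extends to $L'$ if and only if it is mapped to zero. On homotopy groups, the multiplication and the action induce the addition. Hence $\omega(sg)=\omega(s)+\omega(g)$, and the same holds for $\widehat\omega$.

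{\bf Statement 1.} The image of $E(L,\cG)$ is dense in $\widehat E(L,\cG)$.

Assume this for $L$, and consider $\omega$ and $\widehat\omega$ for $Y=\cG$. Let $C$ be the closure of the image of $\Ker\omega$. It is a normal subgroup of $\widehat E(L,\cG)$, contained in $\Ker\widehat\omega$. The finitely generated abelian group $N'=\omega(E(L,\cG))$ maps onto a dense subgroup of $\widehat E(L,\cG)/C$. So we obtain maps
\[
N'\otimes\widehat\Z\longrightarrow\widehat E(L,\cG)/C\longrightarrow\widehat N.
\]
The first is surjective, and the composition is injective. Therefore $C=\Ker\widehat\omega$.

Now let $D$ be the closure of the image of $E(L',\cG)$ in $\widehat E(L',\cG)$. Its image in $\widehat E(L,\cG)$ is closed, so it contains $C=\Ker\widehat\omega$. This is the image of the whole group $\widehat E(L',\cG)$. By \eqref{cell}, the kernel of the restriction to $L$ is the image of a continuous map from $\pi_k\cG_\sigma\otimes\widehat\Z$. This map sends the dense subset $\pi_k\cG_\sigma$ into $D$. So $D$ contains the kernel as well, and $D=\widehat E(L',\cG)$.

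{\bf Statement 2.} If $\widehat E(\Lambda)\ne\emptyset$, then $E(L,\Lambda)\ne\emptyset$.

Let $s\in E(L,\Lambda)$ be given. The restriction to $L$ of an element of $\widehat E(\Lambda)$ has the form $s\widehat g$ with $\widehat g\in\widehat E(L,\cG)$. It extends to $L'$, so $\omega(s)=-\widehat\omega(\widehat g)$. By Statement 1, $\omega(s)$ lies in the closure of $N'$ in $\widehat N$. As $N/N'$ is residually finite, $\omega(s)\in N'$. Hence $\omega(sg)=0$ for some $g\in E(L,\cG)$, and $sg$ extends to $L'$.

Finally, if $s\in E(\Lambda)$, then $sE(\cG)$ is dense in $s\widehat E(\cG)=\widehat E(\Lambda)$.
\end{proof}

\begin{prop}\label{rational}
Let $Y$ be a tame diagram and $\Lambda$ a torsor. Let $Y\to\Lambda$ be a map which induces isomorphisms $\pi_iY_\sigma\otimes\Q\to\pi_i\Lambda_\sigma\otimes\Q$ for all $i$ and $\sigma$. If $\widehat E(Y)\ne\emptyset$, then $E(Y)\ne\emptyset$.
\end{prop}

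\begin{proof}
The homotopy fibers of $Y_\sigma\to\Lambda_\sigma$ have finitely many components and finite homotopy groups. Let $Y\to Y'\to\Lambda$ be the factorization obtained by truncating these fibers above the degree $\dim|Q|$. By (S4), it suffices to show that $E(Y')\ne\emptyset$.

The fibers of $Y'\to\Lambda$ are $\pi$-finite. Maps with this property are pulled back from a universal one, $\mathcal U'\to\mathcal U$ \cite[\S6.1.6]{HTT}. Here $\mathcal U_\sigma$ is the classifying space of $\pi$-finite diagrams on $\{\tau\mid\tau\ge\sigma\}$ and their equivalences. The space of self-maps of such a diagram is a finite limit of $\pi$-finite spaces. Hence each component of $\mathcal U_\sigma$ is $\pi$-finite. Let $\Psi_\sigma$ be the component which receives the connected space $\Lambda_\sigma$. Then
\[
Y'\simeq\Lambda\times_\Psi\Psi'
\]
with $\pi$-finite diagrams $\Psi$ and $\Psi'$.

By (B3), for large $n$, the maps $\Lambda\to\Psi$ and $Y\to\Psi'$ factor through $F_n\Lambda$ and $F_nY$, and the two resulting maps $F_nY\to\Psi$ are homotopic. Take $\widehat s\in\widehat E(Y)$, and let $s'$ be its image in $E(\Psi')$. By Lemma \ref{torsor}, some $l\in E(\Lambda)$ has the same image in $E(F_n\Lambda)$ as $\widehat s$. Then $l$ and $s'$ have the same image in $E(\Psi)$. So they come from an element of $E(Y')$.
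\end{proof}

\section{Finite obstructions}\label{finite}

\begin{thm}\label{obstruction}
A problem is solvable if and only if all the sheaves $F_n\cS$ have a section over $X$.
\end{thm}

\begin{proof}
``Only if'' is clear. Assume that all $F_n\cS$ have a section. Then all $P_x$ are nonempty. Choose a triangulation $Q$ of $X$ such that $P$ is trivial over each simplex. For type (I) we require the same of the set $\{(x,h)\mid h\in\cH(x)\}$. For type (II) we require that the rank of $M$ is constant on each simplex.

Let $Y$ be the diagram of $\cS$. By Lemma \ref{stalk}, each $Y_\sigma$ is a finite union of tame spaces. By Remark \ref{constr} (b), the finite sets $\pi_0\lim F_nY$ are nonempty. Hence so is their inverse limit, and $\lim\widehat Y\ne\emptyset$.

{\em Type} (I). By (B2), a point of $\lim\widehat Y$ selects compatible components $\Lambda_\sigma\subseteq Y_\sigma$ with $\widehat E(\Lambda)\ne\emptyset$. Let $\cS^0$ be the sheaf $\cS$ of the problem with $g=f$. It is a $Q$-constructible sheaf of simplicial groups with the stalks $\cH(x)$, and $\cS^0(U_\sigma)$ acts simply transitively on $\cS(U_\sigma)$. The identity components of the groups $\cS^0(U_\sigma)$ make $\Lambda$ a torsor. By Lemma \ref{torsor}, $E(\Lambda)\ne\emptyset$. So $\cS$ has a section.

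{\em Type} (II). Now $Y$ is tame, and it suffices to construct $\Lambda$ as in Proposition \ref{rational}. Let $\Pi\subseteq X\times\mathbb P^{a-1}$ be the set of all $(x,\ell)$, where $\ell$ is a line in the dual of $\coker M(x)$. The projection $p:\Pi\to X$ is proper, and it is a projective bundle over each simplex. Let $\Sigma\to\Pi$ be the bundle with the fibers $\operatorname{Hom}(\ell,\C^m)\setminus\{0\}$. Each $U\in P_x$ gives a section of $\Sigma$ over $p^{-1}(x)$, namely $\lambda\mapsto\lambda U$ for $\lambda\in\ell$.

Up to homotopy, $\Sigma$ is an oriented bundle of $(2m-1)$-spheres. So the Postnikov truncation $\mathcal K$ of its sheaf of sections in degree $2m-1$ is principal under the constant sheaf $K(\Z,2m-1)$. Put
\[
\Lambda=p_*\mathcal K,\qquad\cG=p_*K(\Z,2m-1).
\]
We have just defined a map $\cS\to\Lambda$. By (S2), $\Lambda$ and $\cG$ are $Q$-constructible. If $r=\dim\coker M(x)$, then $\cG_x=\Map\big(\mathbb P^{r-1},K(\Z,2m-1)\big)$. This space is tame, because $H^{2m-1}(\mathbb P^{r-1},\Z)=0$. Since $p_*$ preserves products and $\Lambda_x\ne\emptyset$, the diagram of $\Lambda$ is a torsor.

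It remains to show that $\cS_x\to\Lambda_x$ is an isomorphism on rational homotopy groups. This is the map from the space of linear injections $\C^r\to\C^m$ to the space of sections of $\mathcal K$ over $\mathbb P^{r-1}$. For $r=0$ both are points. For $r\ge1$, we fiber both spaces by restriction to $\C^{r-1}$ and $\mathbb P^{r-2}$. By induction and the five lemma, it suffices to compare the fibers.

The first fiber retracts onto the unit sphere $S^{2m-2r+1}$ of $\C^{m-r+1}$. The second is a space of maps from a $(2r-2)$-cell to $K(\Z,2m-1)$ with prescribed boundary values. So it is a $K(\Z,2m-2r+1)$. Parametrize the cell by the unit vectors $(u,t)\in\C^{r-1}\times[0,1]$. Then the section belonging to $v\in S^{2m-2r+1}$ is $(u,t)\mapsto(u,tv)$. This formula identifies the join $S^{2r-3}*S^{2m-2r+1}$ with $S^{2m-1}$. Hence the map between the fibers is bijective on $\pi_{2m-2r+1}$. By Serre's theorem, all other homotopy groups of an odd sphere are finite.
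\end{proof}

\section{An algebraic condition for solvability}\label{alg}

\begin{defn}
The {\bf elementary} sheaves on a scheme of finite type over $\C$ are the members of the smallest class of \'etale sheaves of spaces with the following two properties. It is closed under finite limits. It contains the Eilenberg--MacLane sheaves $K(\mathcal A,j)$, $j\ge0$, for all constructible \'etale sheaves $\mathcal A$ of finite abelian groups.
\end{defn}

Pullbacks of elementary sheaves are elementary. Let $\varepsilon$ be the morphism from the classical topology to the \'etale topology, and write $\cE^{\rm an}=\varepsilon^*\cE$. By Artin's comparison theorem \cite[XVI, 4.1]{SGA}, $\mathcal A$ and $\mathcal A^{\rm an}$ have the same cohomology on every scheme of finite type over $\C$. So $\cE\to\varepsilon_*\varepsilon^*\cE$ is an equivalence for $\cE=K(\mathcal A,j)$. Both functors preserve finite limits, so this holds for all elementary $\cE$. Thus $\varepsilon^*$ is fully faithful on elementary sheaves, and
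\begin{equation}\label{compare}
\Gamma(W,\cE)\simeq\Gamma\big(W(\C),\cE^{\rm an}\big)
\end{equation}
for elementary $\cE$ on $X$ and every $X$-scheme $W$ of finite type.

\begin{thm}\label{criterion}
The following are equivalent.

{\em(i)} The problem is solvable.

{\em(ii)} Every elementary sheaf $\cE$ on $X$ with $\lim_{W\in\cW}\Gamma(W,\cE)\ne\emptyset$ has a section over $X$.
\end{thm}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $\underline W$ and $\underline Z$ be the sheaves of sets of holomorphic sections of $W$ and $Z$. We claim that
\begin{equation}\label{popescu}
\colim_{W\in\cW}\underline W\simeq\underline Z
\end{equation}
as sheaves of spaces. By (S1), we have to show that $\colim_\cW W(R)\simeq Z(R)$, where $R$ is the ring of holomorphic germs at a point of $X$, and points are taken over $X$.

If $R$ were a smooth $\C[X]$-algebra, this would be clear. Indeed, the fiber over $z\in Z(R)$ is the nerve of the category of factorizations of $z$ through objects of $\cW$, and this category would have an initial object. Now $\C[X]\to R$ is a regular homomorphism. By Popescu's theorem \cite{Po}, $R$ is therefore a filtered colimit of smooth $\C[X]$-algebras. Both sides commute with filtered colimits, so \eqref{popescu} follows.

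Pulling back along holomorphic sections gives maps $\Gamma(W(\C),\cE^{\rm an})\to\Map(\underline W,\cE^{\rm an})$, natural in $W$. By \eqref{popescu}, a point of $\lim_\cW\Gamma(W,\cE)$ therefore defines a map $\underline Z\to\cE^{\rm an}$. If the problem is solvable, it follows that $\cE^{\rm an}$ has a section. By \eqref{compare}, so has $\cE$.

(ii) $\Longrightarrow$ (i): Let $\mathfrak E$ be the class of sheaves $\cE^{\rm an}$ with $\cE$ elementary. It is closed under finite limits, because $\varepsilon^*$ is fully faithful on elementary sheaves. It contains $K(\mathcal A,j)$ for each sheaf $\mathcal A$ of finite abelian groups which is locally constant on the members of a finite partition of $X$ into Zariski locally closed sets. This is because such an $\mathcal A$ comes from a constructible \'etale sheaf, by the Riemann existence theorem \cite[6.1.2]{BBD}.

There is a partition of this kind over whose members $P$ is topologically locally trivial. Indeed, for type (I), the constructible set $P$ has Zariski closed fibers. Hence it is Zariski closed over the members of some partition. For type (II) it is Zariski open. A morphism of complex varieties is locally trivial over a dense Zariski open set \cite[Corollaire 5.1]{Ve}, and we conclude by Noetherian induction.

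Let $\tau_{\le\nu}$ denote Postnikov truncation. By Remark \ref{constr}, $\tau_{\le\nu}\F_p[R_p^k\cS]$ is the sheaf of spaces underlying a bounded complex whose homology sheaves are sheaves $\mathcal A$ as above. The canonical filtration of the complex writes it as an iterated fiber of maps to sheaves $K(\mathcal A,j)$. So it belongs to $\mathfrak E$. Taking the fiber over $1\in\F_p$, we get
\[
\tau_{\le\nu}R_p^{k+1}\cS\in\mathfrak E\qquad\text{for all }k,\nu\ge0.
\]
In the same way, $R_p\pi_0\cS$ and $R_p^2\pi_0\cS$ belong to $\mathfrak E$. Hence so does their equalizer $\pi_0\cS$.

Now assume that the problem is not solvable. By Theorem \ref{obstruction}, some $F_n\cS$ has no section. In the finite limit which defines $F_n\cS$, replace each $R_p^{k+1}\cS$ by $\tau_{\le\nu}R_p^{k+1}\cS$. We obtain a sheaf $\cE^{\rm an}\in\mathfrak E$ and a map $F_n\cS\to\cE^{\rm an}$ with $(\nu-n)$-connected fibers. For large $\nu$, (S4) shows that $\cE^{\rm an}$ has no section. Hence $\cE$ has none.

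On the other hand, there is a map $\cS\to\cE^{\rm an}$. So $\pi^*\cE^{\rm an}$ has a section over $P$, by Remark \ref{constr} (c). Pull it back along the compatible maps $W(\C)\to P$. By \eqref{compare}, we get a point of $\lim_\cW\Gamma(W,\cE)$. Thus (ii) fails.
\end{proof}

\begin{rem}\label{exgal}
No condition of this kind, which refers only to the schemes, can exist for arbitrary polynomial equations in holomorphic unknowns. Here is an example.

Let $\mathfrak o$ be the ring of integers of $\Q(\sqrt{-23})$, which has class number $3$, and let $S=(\C/\mathfrak o)^2$. By the theory of complex multiplication, some conjugate $S^\gamma$ is $(\C/\mathfrak a)^2\cong\C/\mathfrak a^2\times\C/\mathfrak o$ with a nonprincipal ideal $\mathfrak a$. By \cite{SM}, the orthogonal complements of the divisor classes in $H^2(S,\Z)$ and $H^2(S^\gamma,\Z)$ have the Gram matrices $\big(\begin{smallmatrix}2&1\\1&12\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}4&1\\1&6\end{smallmatrix}\big)$. Only the first contains a class of square $2$.

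Let $X\to S$ be a bundle of affine spaces with affine total space (Jouanolou's device). Take line bundles $D_1,\dots,D_4$ generating the divisor classes of $S$, and a line bundle $\Theta$ with $c_1(\Theta)^2=2$. We ask for a holomorphic line bundle $L$ on $X$ with
\[
L\oplus L^{-1}\cong\Theta\oplus\Theta^{-1},\qquad L\oplus D_i\cong(L\otimes D_i)\oplus\cO\quad(1\le i\le4).
\]
Since $X$ has the homotopy type of a $4$-dimensional complex, Grauert's Oka principle shows that bundles of rank $2$ on $X$ are determined by their Chern classes. So the conditions say that $c_1(L)^2=2$ and $c_1(L)c_1(D_i)=0$. They can be satisfied on $X$, but not on $X^\gamma$. By the same principle, every $L$ is the image of a holomorphic idempotent $3\times3$ matrix. Hence the conditions form a finite system of polynomial equations for holomorphic functions on $X$.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{general}}

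{\bf Proof of Theorem \ref{general} (i).} An automorphism $\gamma$ of $\C$ induces compatible isomorphisms of schemes $X^\gamma\cong X$ and $Z^\gamma\cong Z$. Condition (ii) of Theorem \ref{criterion} depends only on the morphism of schemes $Z\to X$. \qed

\medskip
For (ii) we run two searches in parallel, as in McKinsey's solution of the word problem for finitely presented residually finite groups.

\medskip
{\bf Proof of Theorem \ref{general} (ii).} Compute $P$ by Lemma \ref{artin}. Find a triangulation $Q$ of $X$ such that $P$ is trivial over each simplex. Then find a triangulation $Q'$ of $P$ such that $\pi$ maps each open simplex $q$ into one open simplex $\varphi(q)$. By continuity, $\varphi:Q'\to Q$ preserves the order.

Let $D_\sigma$ be the nerve of the poset $\{q\in Q'\mid\varphi(q)\le\sigma\}$. This diagram of finite simplicial sets is the left Kan extension of the one-point diagram along $\varphi$. That is,
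\begin{equation}\label{kan}
\Map(D,Y')\simeq\lim\nolimits_{Q'}(Y'\circ\varphi)\qquad\text{for all diagrams }Y'\text{ on }Q.
\end{equation}
Let $Y$ be the diagram of $\cS$.

{\bf Statement 1.} There is a map $D\to Y$.

The barycentric subdivision embeds $|Q'|$ into $P$, so that the open simplex of a chain $c$ lies in the open simplex $\max c$. Restrict the section of Remark \ref{constr} (c) to $|Q'|$. By (S3), we get a point of $\lim_cY_{\varphi(\max c)}$. This limit is $\lim_{Q'}(Y\circ\varphi)$, because for each $q$ the chains with $\max c\le q$ form a contractible poset. Now apply \eqref{kan}.

{\bf Statement 2.} The problem is solvable if and only if $\lim D\ne\emptyset$. If it is not solvable, then $\lim F_nD=\emptyset$ for some $n$.

Let $\mathcal D$ be the sheaf on $X$ with the diagram $D$. By \eqref{kan}, $\lim_{Q'}(D\circ\varphi)\ne\emptyset$. Pulling back along $P\to Q'$, we obtain a section of $\pi^*\mathcal D$ over $P$. A continuous section of $\pi$ pulls it back to a section of $\mathcal D$. So solvability implies $\lim D\ne\emptyset$. The converse follows from Statement 1. The last assertion follows from Theorem \ref{obstruction} and the map $F_nD\to F_nY$.

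Let $\operatorname{Ex}$ be Kan's functor. For $n=2,3,\dots$, test whether
\[
\Sec(|Q|,\operatorname{Ex}^nD)\text{ has a vertex},\qquad\text{and whether}\qquad\Sec(|Q|,F_nD)\text{ has no vertex}.
\]
Both tests are finite, by (B1). The first succeeds for some $n$ exactly when $\lim D\ne\emptyset$, because $\bigcup_n\operatorname{Ex}^nD$ is a diagram of Kan complexes equivalent to $D$. By Statement 2 and the map $D\to F_nD$, the second succeeds for some $n$ exactly when the problem is not solvable. So the procedure stops and gives the correct answer. \qed

\begin{lem}\label{invariant}
A semialgebraic set $S\subseteq\C^N$ which is invariant under all automorphisms of $\C$ over $K$ is $K$-constructible.
\end{lem}

\begin{proof}
Let $Y\subseteq\C^N$ be closed and irreducible over $K$. By Noetherian induction, it suffices to show that $Y\cap S$ or $Y\setminus S$ lies in a proper $K$-closed subset of $Y$. The points of $Y$ which are generic over $K$ form a single orbit. Passing to the complement of $S$ if necessary, we may assume that none of them lies in $S$.

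Then $Y\cap S$ is covered by the countably many proper $K$-closed subsets of $Y$. It is also a finite union of connected real analytic manifolds. By Baire's theorem and the identity theorem, each of these manifolds lies in one of those subsets.
\end{proof}

{\bf Proof of Theorem \ref{general} (iii).} Let $S\subseteq T$ be the set of solvable problems. We first compute $S$ as a semialgebraic set. It suffices to do this on each member $T'$ of the partition from Lemma \ref{family}.

By Hardt's theorem, we find a finite semialgebraic partition $\{B_j\}$ of $T'\times X$ such that $P(Z_{T'})$ is trivial over each $B_j$. Apply Hardt's theorem again, to $T'\times X\to T'$, and triangulate $T'$. We obtain a finite partition of $T'$ into open simplices $C$, and homeomorphisms $\theta:C\times X\to C\times X$ over $C$, such that each set $\theta(C\times\{x\})$ lies in a single $B_j$.

We claim that $C\subseteq S$ or $C\cap S=\emptyset$. Let $c:[0,1]\to C$ be a path. Let $\cF$ be the pullback of the sheaf $\cS$ of the problem $Z_{T'}$ along the map
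\[
[0,1]\times X\longrightarrow T'\times X,\qquad(t,x)\longmapsto\theta(c(t),x).
\]
By Remark \ref{constr} (a), $\cF$ is constant on each segment $[0,1]\times\{x\}$. Let $p$ be the projection to $X$. By (S2) and (S1), $p^*p_*\cF\to\cF$ is an equivalence. So the restrictions of $\cF$ to $\{0\}\times X$ and to $\{1\}\times X$ are equivalent. By Lemmas \ref{stalk} and \ref{family}, up to homeomorphisms of $X$, they are the sheaves $\cS$ of $Z_{c(0)}$ and $Z_{c(1)}$. This proves the claim.

Each $C$ contains a point with algebraic coordinates, which can be found. Applying (ii) to it, we decide whether $C\subseteq S$. Thus $S$ is semialgebraic, and we have computed it.

By (i) and Lemma \ref{invariant}, $S$ is $K$-constructible. To find equations, run through all descriptions of $K$-constructible sets, and compare each with $S$ by Tarski's procedure. \qed

\medskip
{\bf Proof of Theorem \ref{main} and Corollary \ref{inv}.} Theorem \ref{main} is Theorem \ref{general} (iii) for $\GL(n,\C)$ acting on $\Mat(n\times n,\C)$ by conjugation. By elimination of imaginaries in algebraically closed fields, the classes of a $K$-constructible equivalence relation are the fibers of a map with $K$-constructible graph. In characteristic zero, such a map is piecewise rational over $K$ \cite[\S3.2]{Mar}. It can be found by running through all candidates. \qed

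\medskip
{\bf Proof of Corollary \ref{sheaves}.} (a) Let the sheaves be presented by an $a\times b$ matrix $M$ and an $a'\times b'$ matrix $M'$. Consider the matrices
\[
\begin{pmatrix}M&0&0&0\\0&I_{a'}&0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0&I_a&0\\0&0&0&M'\end{pmatrix},
\]
whose column blocks have the widths $b,a',a,b'$. By Fitting's theorem \cite{Fi}, they are equivalent over a ring if and only if the cokernels of $M$ and $M'$ over that ring are isomorphic. For the ring $\cO(X)$ this means, by Theorem B, that the analytic sheaves are isomorphic. So we have a problem of type (I).

(b) Take $X=\C^d$, and let $M$ be a presentation matrix of the ideal. This is a problem of type (II). \qed

\begin{rem}\label{expol}
We finally show that similarity over $\C[z]$ is not a constructible condition. We use the Latimer--MacDuffee correspondence between matrices and ideals. Let
\[
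R=\big\{\psi\in\C[u,u^{-1}]\;\big\vert\;\psi(2)=\psi(1/2)\big\},\qquad z=\frac{u+u^{-1}}2,\qquad y=\Big(z-\frac54\Big)\frac{u-u^{-1}}2.
\]
Then $R=\C[z]\oplus\C[z]y$ and $y^2=q(z):=(z-5/4)^2(z^2-1)$. For $t\in\C\setminus\{0,2,1/2\}$, let $z_t$ and $y_t$ be the values at $u=t$. The ideal $\mathfrak m_t\subset R$ of functions vanishing at $t$ has the $\C[z]$-basis $z-z_t$, $y-y_t$. Multiplication by $y$ on $R$ and on $\mathfrak m_t$ has the matrices
\[
A=\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad B_t=\begin{pmatrix}y_t&\frac{q(z)-q(z_t)}{z-z_t}\\z-z_t&-y_t\end{pmatrix}.
\]
They are nowhere scalar and have the same characteristic polynomial. By Theorem \ref{GL}, they are holomorphically similar on $\C$ for every $t$.

They are similar over $\C[z]$ if and only if $\mathfrak m_t$ is principal, that is, if and only if $u^j(u-t)\in R$ for some $j\in\Z$. This means $(1/2-t)/(2-t)=4^j$. These values of $t$ form a countably infinite set, which is not constructible.
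\end{rem}

\end{document}
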